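\documentclass[aps,twocolumn,pra,tightenlines]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}

\begin{document}

\title{Multi-photon quantum super-cavity with two atomic mirrors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bound states in the continuum with several excitations in a coupled-cavity array containing two two-level atoms. Two such atoms are known to trap one photon, and the known multi-photon extensions need two atoms for each trapped excitation. We show that this limit does not hold in the array. Two identical atoms tuned to the band center trap two excitations exactly, for every coupling strength and every separation $2d$. For strong coupling or large separation, the trapped state tends to a two-photon Fock state between the atoms. We also classify all bound states in the two-photon band for any number of atoms. Moreover, we prove that, for every $n$, two strongly coupled and suitably tuned atoms support an exact $n$-excitation bound state in the continuum.
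\end{abstract}

\maketitle

\section{Introduction}

A quantum memory for light must hold the field without leakage, and many tasks in quantum networks need more than one photon. One way to confine light is to use atoms as mirrors, since a resonant two-level atom in a one-dimensional waveguide reflects a single photon completely~\cite{Shen,ZGLSN}. Zhou, Dong, Liu, Sun, and Nori~\cite{Zhou} placed two atoms in a coupled-resonator waveguide (CRW). They showed that one photon stays between the atoms forever when the atomic frequency matches a standing wave, and they called this structure a super-cavity. The trapped state is a bound state in the continuum (BIC)~\cite{Hsu}. Cavities with atomic mirrors have since been analyzed for large arrays~\cite{Chang12} and built with superconducting qubits~\cite{Mir}.

A second photon saturates such a mirror. Fong and Law~\cite{FongLaw} avoided this by using $M$ atoms in each mirror, and obtained exact BICs with up to $M$ excitations. Recently, Giovine-L\'opez \textit{et al.}~\cite{GL} found all BICs of a Bragg chain of $N$ atoms in a waveguide with linear dispersion and arbitrary delay. There are $\binom{N}{n}-\binom{N}{n-1}$ of them with $n\le N/2$ excitations, and none with $n>N/2$. In both works, two atoms trap only one excitation.

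Few-particle BICs have also been reported for interacting lattice bosons~\cite{ZBK,Sugimoto}, nonlinear waveguides~\cite{Rieck,XZhang}, and multilevel emitters~\cite{Baths}. For one nonlinear mode in a linear continuum, Chang~\cite{Chang26} proved that a BIC in the two-photon continuum cannot occupy the mode twice. Chang also noted that degenerate products of single-photon BICs can be superposed to meet this condition (see also Ref.~\cite{Crespi}), and left open the case of several nonlinear modes and of higher excitation numbers.

These results raise the following question: \textit{can two single two-level atoms hold more than one photon in the continuum?} Here we answer it in the model of Ref.~\cite{Zhou}, with hopping $\xi$, atom-cavity coupling $J$, and atomic separation $2d$. We prove that:
\begin{enumerate}
\item For any number of atoms in different cavities, with arbitrary frequencies and couplings, the BICs in the two-photon band are exactly those superpositions of degenerate products of single-photon bound states in which no atom is excited twice.
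\item Two identical atoms tuned to the band center have one such BIC if $dJ^2\le2\xi^2$, and two otherwise. One of them tends to a two-photon Fock state of the super-cavity, with infidelity $\simeq4\xi^2/(dJ^2)$. A Bragg chain of $N\ge3$ atoms has $N(N-3)/2+r$ such BICs at the band center, where $1\le r\le N$, instead of the $N(N-3)/2$ found for linear dispersion.
\item For every $n\ge2$ and $d\ge1$, two suitably tuned atoms with sufficiently strong coupling have a BIC with $n$ excitations.
\end{enumerate}
The new states rely on photons bound to the atoms at frequencies outside the band~\cite{Shi,Calajo}. Such photons are absent for a linear dispersion, so there is no conflict with Ref.~\cite{GL}.

The paper proceeds as follows. Section~\ref{s2} gives the model and Sec.~\ref{s3} collects its single-photon bound states. In Sec.~\ref{s4} we solve the two-photon problem, and in Sec.~\ref{s5} we treat an arbitrary number of photons. The conclusions are followed by an appendix with the amplitudes needed in Sec.~\ref{s5}.

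\section{\label{s2}Model}

We consider an infinite array of cavities with frequency $\omega$ and annihilation operators $a_j$. Atom $l$ has frequency $\Omega_l$ and lowering operator $\sigma_l$, and is placed in cavity $x_l$, with $x_1<\dots<x_N$. In the frame rotating at $\omega$, the Hamiltonian is
\begin{align}
H={}&-\xi\sum_j(a_j^\dagger a_{j+1}+\mathrm{h.c.})\notag\\
&+\sum_l\big[\Delta_l\sigma_l^\dagger\sigma_l+J_l(\sigma_l^\dagger a_{x_l}+\mathrm{h.c.})\big],\label{H}
\end{align}
where $\Delta_l=\Omega_l-\omega$ and $\xi,J_l>0$. The super-cavity of Ref.~\cite{Zhou} has $N=2$, $x_1=-d$, and $x_2=d$. As in that work, we neglect losses.

The number $n$ of excitations is conserved, and $H$ is bounded in each sector $\mathcal H_n$. A free photon has energy $-2\xi\cos k$. Let $\Phi\in\mathcal H_{n-q}$ be a normalizable eigenstate with energy $E_\Phi$, where $q\ge1$. Adding $q$ broad wave packets far from the atoms shows that
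\begin{equation}
[E_\Phi-2q\xi,\;E_\Phi+2q\xi]\label{cont}
\end{equation}
belongs to the continuum of $\mathcal H_n$. A BIC is a normalizable eigenstate whose energy lies in the interior of such an interval. When $\Phi$ is the vacuum $\ket0$, we call this interior the $n$-photon band.

\section{\label{s3}Single-photon bound states}

Let $h$ be the restriction of $H$ to $\mathcal H_1$. A state with photon amplitudes $u(j)$, atomic amplitudes $v_l$, and energy $\varepsilon$ satisfies
\begin{align}
\varepsilon u(j)&=-\xi[u(j+1)+u(j-1)]+\sum_l\delta_{jx_l}J_lv_l,\notag\\
(\varepsilon-\Delta_l)v_l&=J_lu(x_l).\label{one}
\end{align}
A normalizable solution with $|\varepsilon|\le2\xi$ has $u(j)=0$ for $j\le x_1$ and for $j\ge x_N$. Outside the band, $h$ has finitely many levels, because the atoms are a finite-rank perturbation. Hence $h$ has finitely many bound states. We choose them real and orthonormal, and write them as $\varphi_\mu=B_\mu^\dagger\ket0$, with energies $\varepsilon_\mu$.

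In the rest of this section we take two identical atoms, $J_l=J$ and $\Delta_l=\Delta$. Their bound states have parity $p=\pm1$, written $e$ and $o$ in subscripts. Equation~(\ref{one}) shows that none of them has $v_1=0$, and we choose $v_1>0$.

\subsection{Bound state inside the band}

With $u(\pm d)=0$, Eq.~(\ref{one}) requires $\varepsilon=\Delta=-2\xi\cos k$ and $\sin(2kd)=0$, with $0<k<\pi$. This is the super-cavity mode of Ref.~\cite{Zhou}, which we label $\mu=0$. It exists for every $d$ when $\Delta=0$. In that case, let $u_0(j)=\sin[\pi(j+d)/2]$ for $|j|<d$, and $u_0(j)=0$ otherwise. Then
\begin{align}
B_0^\dagger&=\sqrt{1-Z_0}\,C^\dagger+\sqrt{Z_0/2}\,(\sigma_1^\dagger+p_0\sigma_2^\dagger),\label{B0}\\
C^\dagger&=\frac1{\sqrt d}\sum_ju_0(j)a_j^\dagger,\qquad Z_0=\frac{2\xi^2}{dJ^2+2\xi^2}.\notag
\end{align}
Here $p_0=(-1)^{d-1}$ is the parity, and $Z_0$ is the probability that an atom is excited.

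\subsection{Bound states outside the band}

At energy $\varepsilon=\pm x$, with $x=2\xi\cosh\kappa$, the Green function of the empty CRW is
\begin{equation}
G(j)=\pm\frac{(\mp1)^je^{-\kappa|j|}}{2\xi\sinh\kappa}.\label{G}
\end{equation}
Substituting $u(j)=J\sum_lG(j-x_l)v_l$ into Eq.~(\ref{one}) gives the level condition
\begin{equation}
F_p(x)\equiv x-J^2g_p(x)=\pm\Delta,\quad g_p=\frac{1+pe^{-2d\kappa}}{2\xi\sinh\kappa}.\label{F}
\end{equation}
The function $g_p$ is a diagonal element of the free resolvent. It is therefore an average of $(x-\varepsilon')^{-1}$ over band energies $\varepsilon'$, so
\begin{equation}
0<-g_p'(x)\le\frac{g_p(x)}{x-2\xi}.\label{gp}
\end{equation}
Thus $F_p'>1$, and each parity has at most one level on each side of the band. We label these levels $\mu=p\pm$. The atomic weight of such a level is $1/F_p'(x)$.

For $\Delta=0$ the levels form pairs $\pm E_p$, and both members of a pair have the same atomic weight $Z_p$. At the band edge, $g_e\to\infty$ and $g_o\to d/\xi$. Hence the even pair always exists, and the odd pair exists if and only if $dJ^2>2\xi^2$.

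We need two bounds at $\Delta=0$. First, $g_e>1/(2\xi\sinh\kappa)$ implies $E_e>E_*$, where $E_*^2=2\xi^2+\sqrt{4\xi^4+J^4}$. Equation~(\ref{gp}) then gives
\begin{equation}
Z_e\ge Z_*\equiv\frac{E_*-2\xi}{2E_*-2\xi}>0,\label{Zs}
\end{equation}
independently of $d$. Second, $g_e>g_o$ implies $E_e>E_o$. The even sector of $h$ is a half-chain whose first bond has strength $\sqrt2\xi$. Removing this bond leaves the odd sector and an isolated site of zero energy. Therefore
\begin{equation}
0<E_e-E_o\le\sqrt2\,\xi.\label{split}
\end{equation}

\section{\label{s4}Super-cavity with two photons}

\subsection{Two-photon wave function}

We return to $N$ arbitrary atoms. A state in $\mathcal H_2$ is a symmetric, square-summable matrix $\psi(x,y)$, where $x$ and $y$ run over the cavities and the atoms. Because an atom cannot be excited twice,
\begin{equation}
\psi(l,l)=0\quad\text{for every atom }l.\label{hc}
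\end{equation}
For all other entries, the Schr\"odinger equation is that of two free bosons. Hence $H\psi=E\psi$ is equivalent to
\begin{equation}
(h\psi+\psi h-E\psi)(x,y)=\sum_l\chi_l\,\delta_{xl}\delta_{yl},\label{two}
\end{equation}
where $\chi_l=2J_l\psi(x_l,l)$. The sources $\chi_l$ contain the whole effect of saturation.

\subsection{All bound states in the two-photon band}

Let $|E|<4\xi$. We first show that every $\chi_l$ vanishes.

For $\varepsilon\ne\Delta_1,\dots,\Delta_N$, let $w_\varepsilon$ be the solution of Eq.~(\ref{one}) with $u(x_1-1)=0$ and $u(x_1)=1$. It is bounded when $|\varepsilon|<2\xi$. The recursion shows that its atomic amplitudes are rational functions of $\varepsilon$, with
\begin{equation}
v_l(\varepsilon)\sim\frac{J_l}{\varepsilon}\Big(-\frac\varepsilon\xi\Big)^{x_l-x_1}\quad(\varepsilon\to\infty).\label{deg}
\end{equation}
There is an open interval of $\varepsilon$ on which $\varepsilon$ and $E-\varepsilon$ are both inside the band and differ from every $\Delta_l$. On it, $w_\varepsilon(x)w_{E-\varepsilon}(y)$ is a bounded solution of Eq.~(\ref{two}) without sources.

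We multiply Eq.~(\ref{two}) by this solution, and sum $x$ and $y$ over the atoms and the cavities $|j|\le L$, with $L$ large. Since $h$ is symmetric, only $O(L)$ boundary terms remain on the left. The Cauchy-Schwarz inequality gives
\begin{equation}
\Big|\sum_l\chi_lv_l(\varepsilon)v_l(E-\varepsilon)\Big|^2\le\mathrm{const}\times Ls_L,
\end{equation}
where $s_L=\sum_{|j|=L,L+1}\sum_y|\psi(j,y)|^2$. Because $\sum_Ls_L<\infty$, we have $\liminf_LLs_L=0$. Therefore
\begin{equation}
\sum_l\chi_l\,v_l(\varepsilon)\,v_l(E-\varepsilon)=0.\label{rat}
\end{equation}
A rational function that vanishes on an interval vanishes identically. By Eq.~(\ref{deg}), the functions multiplying the different $\chi_l$ behave as different powers of $\varepsilon$ at infinity. Hence all $\chi_l=0$.

Equation~(\ref{two}) now reads $h\psi=\psi(E-h)$, so the compact operator $\psi\psi^\dagger$ commutes with $h$. Its eigenspaces with nonzero eigenvalue are finite dimensional, and are therefore spanned by bound states of $h$. Since $\psi$ is symmetric, it follows that
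\begin{equation}
\psi(x,y)=\sum_{\varepsilon_\mu+\varepsilon_\nu=E}c_{\mu\nu}\,\varphi_\mu(x)\varphi_\nu(y),\quad c_{\mu\nu}=c_{\nu\mu}.\label{pairs}
\end{equation}
Conversely, every such sum that obeys Eq.~(\ref{hc}) solves Eq.~(\ref{two}). We conclude that \textit{the BICs in the two-photon band are exactly the states (\ref{pairs}) that satisfy the $N$ conditions (\ref{hc})}. This extends the no-go theorem of Ref.~\cite{Chang26} to any number of atoms in a CRW.

For two identical atoms and a state of definite parity, the two conditions (\ref{hc}) coincide. No single product satisfies them, because $v_1\neq0$. Thus, if $D\ge1$ unordered pairs $\{\mu,\nu\}$ have a given energy and total parity, there are exactly $D-1$ BICs with that energy and parity.

\subsection{Perfect two-photon super-cavity}

The product $B_0^{\dagger2}\ket0$ therefore needs an even partner with the same energy $2\Delta$. A pair $\{0,\mu\}$ with $\mu\ne0$ has a different energy. Two levels on the same side of the band have a total energy outside the two-photon band. The only candidates are the pairs $\{p+,p-\}$, with energy
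\begin{equation}
F_p^{-1}(\Delta)-F_p^{-1}(-\Delta).
\end{equation}
Since $F_p'>1$, this equals $2\Delta$ only for $\Delta=0$. At $\Delta=0$, the even pair always exists. Hence \textit{a BIC with a component having two quanta in the super-cavity mode exists if and only if $\Omega=\omega$}.

We now set $\Delta=0$. The energies of the even pairs that can lie in the two-photon band are $0$ and $\pm E_{p_0}$. Those of the odd pairs are $\pm(E_e-E_o)$ and $\pm E_{-p_0}$, and they are distinct by Eq.~(\ref{split}). The only degeneracy within a parity sector is at $E=0$, where $D=2$ or $3$. Therefore \textit{the two-photon band contains exactly one BIC if $dJ^2\le2\xi^2$, and exactly two if $dJ^2>2\xi^2$}. They are spanned by
\begin{equation}
\ket{\Psi_p}=\frac{Z_0^{-1}B_0^{\dagger2}-Z_p^{-1}B_{p+}^\dagger B_{p-}^\dagger}{\sqrt{2Z_0^{-2}+Z_p^{-2}}}\,\ket0.\label{Psi}
\end{equation}
Indeed, each term in the numerator contains $\sigma_l^{\dagger2}$ with a coefficient of magnitude $1/2$, and the two contributions cancel. One photon bound above the band and one bound below it thus remove the saturation that would let the cavity photons escape. Because of this cancellation, overlaps can be computed as if the atoms were bosons.

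Let us compare $\Psi_e$ with the Fock state $C^{\dagger2}\ket0/\sqrt2$. The orthogonality of $\varphi_0$ and $\varphi_{e\pm}$ gives
\begin{equation}
\bra0CB_{e\pm}^\dagger\ket0=-\eta\sqrt{Z_0Z_e/(1-Z_0)},
\end{equation}
where $\eta=1$ for odd $d$ and $\eta=0$ for even $d$. The fidelity is then exactly
\begin{equation}
\mathcal F=\frac{\big[1-Z_0-\eta Z_0^2/(1-Z_0)\big]^2}{1+Z_0^2/(2Z_e^2)}.\label{fid}
\end{equation}
By Eq.~(\ref{Zs}), $Z_e$ stays away from zero when $J/\xi\to\infty$, and also when $d\to\infty$ at fixed $J/\xi$. In both limits,
\begin{equation}
\mathcal F=1-\frac{4\xi^2}{dJ^2}+O(Z_0^2).
\end{equation}
Thus \textit{two photons prepared in the mode $C$ stay trapped forever with probability at least $\mathcal F$, which tends to one}. For $d=10$ and $\xi=0.2J$, values used in Ref.~\cite{Zhou}, we have $Z_0=1/126$ and $Z_*>0.38$, so $\mathcal F>0.98$.

These BICs can also be populated by exciting both atoms. Consider the orthonormal basis $B_0^{\dagger2}\ket0/\sqrt2$, $B_{e+}^\dagger B_{e-}^\dagger\ket0$, $B_{o+}^\dagger B_{o-}^\dagger\ket0$, and set $Z_o=0$ if the odd pair is absent. The BICs form the orthogonal complement of $(Z_0/\sqrt2,Z_e,Z_o)$, while $\sigma_1^\dagger\sigma_2^\dagger\ket0$ has components $(p_0Z_0/\sqrt2,Z_e,-Z_o)$. Its weight in the BICs is therefore
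\begin{equation}
\frac{4W_eW_o}{W_e+W_o},\qquad W_p=Z_p^2+\tfrac12\delta_{pp_0}Z_0^2.
\end{equation}
For $J\gg\xi$ we have $Z_p\to1/2$, and this weight tends to $1/2$.

\subsection{Need for evanescent tails}

The states (\ref{Psi}) have exponential tails outside the mirrors. An argument like that of Ref.~\cite{GL} shows that tails are unavoidable, for any two atoms and any $n\ge2$.

An eigenstate obeys $(E-H)O\psi=[O,H]\psi$ for each lowering operator $O$. Suppose that $a_j\psi=0$ for all large $|j|$. Taking $O=a_j$ and moving inward gives $a_j\psi=0$ for $|j|\ge d$, together with
\begin{equation}
\xi a_{-d+1}\psi=J_1\sigma_1\psi,\qquad \xi a_{d-1}\psi=J_2\sigma_2\psi.
\end{equation}
Taking $O=\sigma_1$ gives $(E-H)\sigma_1\psi=\Delta_1\sigma_1\psi$. The equations for $|j|<d$ then show, site by site, that every $a_j\psi$, and hence $\sigma_2\psi$, is a multiple of $\sigma_1\psi$. Lowering operators commute, so any product of two of them maps $\psi$ to a multiple of $\sigma_1^2\psi=0$. Therefore $n\le1$.

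\subsection{Chains of atomic mirrors}

Let $N$ atoms with $\Delta_l=0$ and arbitrary couplings be placed at even sites. This is the Bragg condition at $k=\pi/2$. Solving Eq.~(\ref{one}) from the left shows that a bound state inside the band has $\varepsilon=0$. It is fixed by its atomic amplitudes, subject only to
\begin{equation}
\sum_l(-1)^{x_l/2}J_lv_l=0.
\end{equation}
There are thus $N-1$ zero modes.

The levels outside the band are nondegenerate, since the solution decaying to the left is unique up to a factor. They form $r$ pairs of opposite energy, related by $u(j)\to(-1)^{j+1}u(j)$. We have $r\ge1$ because the Green function (\ref{G}) diverges at the band edge, and $r\le N$ by the min-max principle. If all $J_l>4\xi$, then $r=N$, because the hopping shifts the levels $\pm J_l$ by at most $2\xi$.

At $E=0$, Eq.~(\ref{pairs}) contains $N(N-1)/2+r$ independent products. The square of a zero mode involving only atoms $l$ and $l'$ has double-excitation amplitudes proportional to $J_l^{-2}$ and $J_{l'}^{-2}$ on these atoms. For $N\ge3$, these vectors span $\mathbb C^N$, so the conditions (\ref{hc}) are independent. Hence \textit{there are exactly $N(N-3)/2+r$ two-excitation BICs at $E=0$}.

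For $N=2$ and $r=2$ there are three products and at most two conditions. The two-photon BIC therefore survives unequal couplings.

\section{\label{s5}Super-cavity with any number of photons}

\subsection{Dressed mirrors}

We now take two different atoms and $n=m+1$, with $m\ge1$. We set $\Delta_1=0$ and use $J_1$ as the unit of energy. Write $a=a_{-d}$ and $K=\sigma_1^\dagger a+\sigma_1a^\dagger$. The left mirror has the Jaynes-Cummings states
\begin{equation}
\ket{q,\pm}=\frac{\ket{q,g}\pm\ket{q-1,e}}{\sqrt2},\quad K\ket{q,\pm}=\pm\sqrt q\,\ket{q,\pm}.
\end{equation}
We work near the point
\begin{equation}
\lambda_0:\quad\xi=0,\quad\Delta_2=0,\quad J_2=2\sqrt m.
\end{equation}
At $\lambda_0$, a state with $q_1$ and $q_2$ excitations in the two mirrors has energy $s_1\sqrt{q_1}+2s_2\sqrt{mq_2}$, where $s_l=\pm1$. This equals $\sqrt m$ only if $q_1=m(1-2s_2\sqrt{q_2})^2$. The solutions with $q_1+q_2\le m+1$ are $(q_1,q_2)=(m,0)$ with $s_1=1$, and $(m,1)$ with $s_1=-1$, $s_2=1$. Any other solution has $q_1>3m$. Reversing the signs gives the states of energy $-\sqrt m$.

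Hence $\pm\sqrt m$ are simple isolated eigenvalues in $\mathcal H_m$. Near $\lambda_0$, they continue to real normalized eigenstates $\Phi_\pm$ that depend analytically on the parameters~\cite{Kato}, with $\Phi_\pm=\ket{m,\pm}$ at $\xi=0$. Let $E$ be the energy of $\Phi_+$. By Eq.~(\ref{cont}), $E$ is the center of a continuum of $\mathcal H_n$, formed by $\Phi_+$ and one free photon. We look for a bound state at exactly this energy.

At $\lambda_0$, the eigenspace of $\mathcal H_n$ with energy $\sqrt m$ is spanned by
\begin{equation}
a_j^\dagger\ket{m,+}\ \ (j\ne\pm d),\qquad Y^\dagger\ket{m,-},\label{space}
\end{equation}
where $Y^\dagger=(a_d^\dagger+\sigma_2^\dagger)/\sqrt2$. For $\xi>0$, the last state decays by Raman scattering. The excitation of the right mirror crosses the super-cavity, flips the left mirror from $\ket{m,-}$ to $\ket{m,+}$, and leaves as a photon in the band. A photon in the mode $C$ leaks through the dressed mirror into the same continuum. Following the idea of Friedrich and Wintgen~\cite{FW}, we make these two losses cancel.

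\subsection{Conditions for a bound state}

We use a bordered linear system, also called a Grushin problem~\cite{SZ}. For a square-summable sequence $y_j$ and a number $\alpha$, define the bounded map
\begin{equation}
V(y,\alpha)=\sum_{j\ne\pm d}y_ja_j^\dagger\Phi_++\alpha Y^\dagger\Phi_-.
\end{equation}
Given real numbers $c$ and $b$, we solve
\begin{equation}
(H-E)\psi=V(y,\alpha),\qquad V^\dagger\psi=(cu_0,b)\label{gru}
\end{equation}
for $\psi\in\mathcal H_n$, $y$, and $\alpha$. At $\lambda_0$, $V$ is an isometry onto the kernel (\ref{space}) of $H-E$, and $H-E$ has a bounded inverse on the complement. The system (\ref{gru}) therefore has a bounded inverse at $\lambda_0$. Near $\lambda_0$ it has a unique solution, which is real, linear in $(c,b)$, and analytic in the parameters.

Let $f(j)=\bra{\Phi_+}a_j\ket\psi$, so that $f(j)=cu_0(j)$ for $j\ne\pm d$. Suppose that
\begin{equation}
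f(-d)=0,\qquad f(d)=0,\qquad\alpha=0.\label{cond}
\end{equation}
Then $f=cu_0$ at all sites. For $j\ne\pm d$, commuting $a_j$ with $H$ gives
\begin{equation}
\bra{\Phi_+}a_j(H-E)\ket\psi=-\xi[f(j+1)+f(j-1)]=0.
\end{equation}
Thus $(H-E)\psi=\sum_jy_ja_j^\dagger\Phi_+$ is orthogonal to every vector in this sum, and so it vanishes. Hence \textit{the three conditions (\ref{cond}), with $b\ne0$, give an exact BIC}.

\subsection{Existence of the bound state}

In the appendix we prove that
\begin{align}
f(-d)&=\xi A_-c+\xi^{2d}\beta\,b,\notag\\
f(d)&=\xi A_+c+\xi^{4d}\beta'b,\label{amp}\\
\alpha&=\xi^2A_0c+\alpha_0b.\notag
\end{align}
All coefficients are real analytic in $(\xi,\Delta_2,J_2)$ near $\lambda_0$, and
\begin{align}
A_-&=3\sqrt m,\quad A_+=-p_0\Delta_2/J_2^2&&(\xi=0),\notag\\
\alpha_0&=J_2-2\sqrt m&&(\xi=\Delta_2=0),\label{val}\\
\beta&=-\sqrt{m/2}\,(2\sqrt m)^{1-2d}&&(\text{at }\lambda_0).\notag
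\end{align}
We set $b=1$ and solve the first of conditions (\ref{cond}) by $c=-\xi^{2d-1}\beta/A_-$. Since $\beta\ne0$, the other two become
\begin{equation}
A_+-\xi^{2d}\frac{\beta'A_-}{\beta}=0,\qquad\alpha_0-\xi^{2d+1}\frac{A_0\beta}{A_-}=0.
\end{equation}
Both equations are analytic and hold at $\lambda_0$. Their Jacobian with respect to $(\Delta_2,J_2)$ is triangular there, with diagonal entries $-p_0/(4m)$ and $1$. The implicit function theorem gives analytic solutions $\Delta_2(\xi)$ and $J_2(\xi)$ for small $\xi$.

Restoring units, we have proved the following. \textit{For every $n\ge2$ and $d\ge1$, and all sufficiently small $\xi/J_1>0$, there are values}
\begin{equation}
\Omega_1=\omega,\quad\Omega_2=\omega+O(\xi),\quad J_2=2\sqrt{n-1}\,J_1+O(\xi)
\end{equation}
\textit{for which the two-atom system has a BIC with $n$ excitations.} How small $\xi/J_1$ must be depends on $n$ and $d$.

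Every component of this state has at least $n-2$ photons. Most of its weight is on the dressed mirrors. Its one-photon amplitude $f(j)=cu_0(j)$ is exactly the standing wave of the super-cavity, with
\begin{equation}
c=\frac1{3\sqrt2}\Big(\frac{\xi}{2\sqrt{n-1}\,J_1}\Big)^{2d-1}[1+O(\xi/J_1)].
\end{equation}
Its energy is close to $\sqrt{n-1}\,J_1$, outside the $n$-photon band, so the classification in Sec.~\ref{s4} does not restrict it.

\section{Conclusions}

We have shown that a super-cavity made of two single atoms is not limited to one photon. When both atoms are tuned to the band center, the bound states above and below the band cancel the saturation of the mirrors exactly. Two photons can then be stored, in a state that tends to a Fock state between the atoms. We have also classified the bound states in the two-photon band for any number of atoms. With two unequal, strongly coupled atoms, interference between Raman emission and direct leakage gives a BIC for every excitation number. The limit of two atoms per trapped excitation therefore does not carry over from a linear dispersion to the coupled-cavity array.

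For $n\ge3$, our BICs lie in the continuum formed by a dressed mirror and one free photon. We have not determined whether two atoms can bind three or more excitations inside the $n$-photon band itself.

\appendix

\section{Emission amplitudes of the dressed mirrors}

Here we derive Eqs.~(\ref{amp}) and (\ref{val}). When the left mirror has $q$ excitations, $(z-K)^{-1}=(z+K)/(z^2-q)$. Also, $aKa^\dagger-a^\dagger Ka=2K$ and $\bra{m,+}a^\dagger a\ket{m,-}=1/2$. Writing $R_\pm=(\pm\sqrt m-K)^{-1}$, these identities give
\begin{align}
\bra{m,+}aR_+a^\dagger+a^\dagger R_+a\ket{m,+}&=-3\sqrt m,\label{i1}\\
\bra{m,+}aR_+a^\dagger+a^\dagger R_-a\ket{m,-}&=-\sqrt m.\label{i2}
\end{align}

\subsection{The solution with $c=1$, $b=0$}

First-order perturbation theory gives
\begin{equation}
\Phi_\pm=\ket{m,\pm}-\xi(a_{-d-1}^\dagger+a_{-d+1}^\dagger)R_\pm a\ket{m,\pm}+O(\xi^2).\label{pt}
\end{equation}
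Let $X^\dagger=\sum_ju_0(j)a_j^\dagger$, so that $[H,X^\dagger]=-\xi(a^\dagger+p_0a_d^\dagger)$. Let $h_2=\big(\begin{smallmatrix}0&J_2\\J_2&\Delta_2\end{smallmatrix}\big)$ act on the single-excitation states of the right mirror. The vector
\begin{equation}
X^\dagger\Phi_++\xi\big(-R_+a^\dagger+p_0h_2^{-1}a_d^\dagger\big)\ket{m,+}\label{trial}
\end{equation}
solves the first of Eqs.~(\ref{gru}) with $y=\alpha=0$, up to $O(\xi^2)$.

It also solves the second up to $O(\xi^2)$. Indeed, Eq.~(\ref{pt}) gives $V^\dagger X^\dagger\Phi_+=(u_0,0)+O(\xi^2)$, and the other terms in Eq.~(\ref{trial}) are orthogonal to the states (\ref{space}). Since the system has a bounded inverse, the true solution differs from Eq.~(\ref{trial}) by $O(\xi^2)$, and $\alpha=O(\xi^2)$.

We now use
\begin{equation*}
\bra{\Phi_+}a_{\pm d}X^\dagger\ket{\Phi_+}=\langle X\Phi_+|a_{\pm d}\Phi_+\rangle,
\end{equation*}
together with Eqs.~(\ref{pt}) and (\ref{i1}), and $(h_2^{-1})_{11}=-\Delta_2/J_2^2$. The result is
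\begin{align*}
f(-d)&=3\sqrt m\,\xi+O(\xi^2),\\
f(d)&=-p_0\xi\Delta_2/J_2^2+O(\xi^2).
\end{align*}

\subsection{The solution with $c=0$, $b=1$}

At $\xi=\Delta_2=0$ the solution is $Y^\dagger\ket{m,-}$, with $\alpha=J_2-2\sqrt m$. This gives the stated value of $\alpha_0$.

To find the orders of $f(\pm d)$, we give the $2d$ bonds between the mirrors independent hopping amplitudes $t_1,\dots,t_{2d}$, numbered from the left. All outer bonds get the amplitude $t_0$. The states $\Phi_\pm$ and the solution of Eq.~(\ref{gru}) are jointly analytic in these variables.

For $1\le i\le2d$, let $U_i$ be $-1$ raised to the number of excitations to the right of bond $i$. Reversing the sign of $t_i$ maps $H\to U_iHU_i$ and $\Phi_\pm\to U_i\Phi_\pm$. By uniqueness, it maps $\psi\to-U_i\psi$. Hence $f(-d)$ is odd in $t_i$, and $f(d)$ is even.

If $t_i=0$, the system splits in two, and $\Phi_\pm=\Phi_\pm^L\otimes\ket0$. Let $\mathcal S$ consist of $\Phi_-^L$ times any single-excitation state of the right part. This subspace is invariant under $H$, contains $Y^\dagger\Phi_-$, and is orthogonal to every $a_j^\dagger\Phi_+$. Equation~(\ref{gru}) therefore decouples, $\psi$ lies in $\mathcal S$, and $f(d)=0$.

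These symmetries and zeros imply
\begin{equation}
f(-d)=t_1\cdots t_{2d}\,\beta,\qquad f(d)=(t_1\cdots t_{2d})^2\beta',\label{div}
\end{equation}
with analytic $\beta$ and $\beta'$. Setting all hoppings equal to $\xi$ gives the powers in Eq.~(\ref{amp}).

It remains to evaluate $\beta$ at $\lambda_0$. Take $t_0=t_1=\Delta_2=0$ and $t_2=\dots=t_{2d}=t$. The left mirror is then isolated, so $\Phi_\pm=\ket{m,\pm}$ and $E=\sqrt m$. Let $h_R$ be the single-excitation Hamiltonian of the cavities $-d+1,\dots,d$ and the right atom. Its top eigenvalue is continuous in $J_2$ and lies within $2|t|$ of $J_2$. We can thus choose $J_2=2\sqrt m+O(t)$ so that this eigenvalue is $2\sqrt m$.

Let $\zeta$ be the corresponding eigenvector, with $\bra0Y\ket\zeta=1$. Then $\psi=\ket{m,-}\otimes\zeta$ solves Eq.~(\ref{gru}) with $y=\alpha=0$. The eigenvalue equation, applied site by site, gives
\begin{equation}
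\zeta_1\equiv\zeta(-d+1)=\frac1{\sqrt2}\Big(\frac{-t}{2\sqrt m}\Big)^{2d-1}[1+o(1)].\label{zeta}
\end{equation}

We now differentiate with respect to $t_1$ at $t_1=0$, and denote the derivative by a dot. Here $\dot H=-(a^\dagger a_{-d+1}+\mathrm{h.c.})$ and $\dot E=0$, so
\begin{equation*}
\dot\Phi_+=-(\sqrt m-K-h_R)^{-1}a_{-d+1}^\dagger a\ket{m,+}.
\end{equation*}
Using $h_R\zeta=2\sqrt m\,\zeta$, we obtain
\begin{equation*}
\bra{\dot\Phi_+}a\ket\psi=-\zeta_1\bra{m,+}a^\dagger R_-a\ket{m,-}.
\end{equation*}

The derivative of Eq.~(\ref{gru}) is $(H-E)\dot\psi+\dot H\psi=V(\dot y,\dot\alpha)$. Every state in the range of $V$ has $m$ excitations in the left mirror. The component of $\dot\psi$ with $m+1$ excitations there is therefore $-\zeta_1R_+a^\dagger\ket{m,-}$, and
\begin{equation*}
\bra{\Phi_+}a\ket{\dot\psi}=-\zeta_1\bra{m,+}aR_+a^\dagger\ket{m,-}.
\end{equation*}
Adding the two terms and using Eq.~(\ref{i2}) gives $\dot f(-d)=\sqrt m\,\zeta_1$. By Eq.~(\ref{div}), this equals $t^{2d-1}\beta$. Letting $t\to0$ and using Eq.~(\ref{zeta}) gives the value of $\beta$ in Eq.~(\ref{val}).

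\end{document}
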